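# String-localized fields without the Bisognano–Wichmann hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Bisognano–Wichmann property is automatic on every mass shell of finite multiplicity, for nets localized in spacelike cones in any dimension $d\ge3$. This includes infinite spin and half-integer helicity. We then classify massless string-localized free fields with an arbitrary Lorentz index, assuming neither that property nor analyticity in the string direction. For an irreducible representation, a field is either given by an explicit formula or is "ultralocal" in the string direction. Both alternatives occur.

## 1. Introduction

### Known results

The main theorem of Mund, Schroer and Yngvason [MSY, Thm. 3.3] concerns Bose fields $\varphi(x,e)$ without Lorentz index in $d=3,4$. For an irreducible representation whose little group acts faithfully or trivially, it says:

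- string-localized free fields can be built from intertwiners analytic in $e$;
- the intertwiner is unique up to a meromorphic function of $e\cdot p$;
- every string-localized free field arises in this way, *provided it has the Bisognano–Wichmann (BW) property*.

Plaschke and Yngvason [PY] treated all helicities and fermionic infinite spin in $d=4$, taking analyticity in $e$ as an axiom. Mund and de Oliveira [MdO] treated massive tensor fields. Köhler [K] and Rehren [R] solved the infinite spin intertwiner equation in $d=4$ and found a bounded solution.

The BW property is known to be automatic in these cases:

- isolated massive particles in $d=4$ (Mund [Mu]);
- scalar representations in $d\ge4$ (Morinelli [Mo]);
- multiples of one pair $\pm h$ of integer helicities in $d=4$ (Dybalski and Morinelli [DM], who leave half-integer helicity open).

For nets on double cones it is quoted for irreducible representations in [HLM, §2.2], but that setting excludes infinite spin string fields. The recent BW theorem of [MNO] does not apply to the Poincaré group. I know of no earlier result for infinite spin. In particular, the no-go theorem of Longo, Morinelli and Rehren [LMR] assumes BW.

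### What is new

**Theorem A** proves BW for all particle types in all dimensions $d\ge3$. It removes BW from the theorem of [LMR] when the multiplicity is finite.

**Theorem B** improves [MSY, Thm. 3.3] in three ways.

1. It drops the BW hypothesis and identifies the only obstruction.
2. For infinite spin, it replaces uniqueness up to a meromorphic function by an exact parametrization.
3. It covers all dimensions, fermions, mixed-symmetry representations and all Lorentz indices.

The main observation concerns the classical light-front spin and position operators [LS]. They are quotients of real elements of the enveloping algebra by a lightlike translation generator, and this division preserves localization in a wedge.

## 2. Setting and results

### Notation

Let $d\ge3$, with signature $(+,-,\dots,-)$ and open forward cone $V_+$. Let $L$ be the connected double cover of the proper orthochronous Lorentz group, and $G=\mathbb R^d\rtimes L$. Let $U$ be a unitary positive energy representation of $G$ on a separable Hilbert space $\mathcal H$, with $U(a)=e^{ia\cdot P}$. The twist $\tau$ equals $1$ where $U(-1)=1$ and $i$ where $U(-1)=-1$. Inner products are antilinear in the first argument. The constants $C,c>0$ and $\nu\in\mathbb N$ may change from line to line.

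Put $\ell,\bar\ell=(1,0,\dots,0,\pm1)/\sqrt2$, and let $\varepsilon_1,\dots,\varepsilon_{d-2}$ be the transverse basis vectors. We use:

- the wedge $W=\{x: x\cdot\bar\ell>0>x\cdot\ell\}$;
- the boosts $\Lambda(t)\ell=e^t\ell$, $\Lambda(t)\bar\ell=e^{-t}\bar\ell$, and the reflection $j=\Lambda(i\pi)$, which induces an automorphism $g\mapsto jgj$ of $G$;
- the null rotations $n(b)=\exp\sum b_iN_i$, which fix $\ell$ and send $\varepsilon_i\mapsto\varepsilon_i+b_i\ell$ and $\bar\ell\mapsto\bar\ell+b+\frac12|b|^2\ell$;
- the null rotations $\bar n(b)=\exp\sum b_i\bar N_i$, defined with $\ell$ and $\bar\ell$ exchanged;
- the rotation $r=\exp(\pi(N_1-\bar N_1)/\sqrt2)$, which satisfies $rW=-W$, $r^2=-1$ and $jrj=r^{-1}$.

A function of $t\in\mathbb R$ *extends to the strip* if it extends continuously to $0\le\operatorname{Im}z\le\pi$, holomorphically in the interior. If such a function vanishes on an interval, it vanishes identically.

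### Nets

For a real subspace $H\subset\mathcal H$, let $H'$ be its complement with respect to $\operatorname{Im}\langle\cdot,\cdot\rangle$. Call $H$ *cyclic* if $H+iH$ is dense. A **net** is a closed real subspace $H$ such that
$$U(g)H\subset H\ \text{ whenever } gW\subset W,\qquad \tau U(r)H\subset H'.$$
It assigns the space $U(g)H$ to the wedge $gW$. A cyclic net is a standard subspace, and we write $\Delta,J$ for its modular operator and conjugation.

Following [MN], call a net **regular** if $\bigcap_{g\in\mathcal N}U(g)H$ is cyclic for some neighbourhood $\mathcal N$ of $1$ in $G$. This holds if the subspaces of spacelike cones, or of double cones, are cyclic.

**Theorem A.** *Let $H$ be a regular net and $m\ge0$. Let $\mathcal H_m$ be the spectral subspace of $P$ for $\{p^2=m^2,\ p^0>0\}$. Suppose that one of the following holds.*

*(i) $U|_{\mathcal H_m}$ is a finite direct sum of irreducible representations.*

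*(ii) $d\ge4$, and $U|_{\mathcal H_m}$ is a sum, with arbitrary multiplicities, of finitely many irreducible representations of finite spin or helicity.*

*Then $\mathcal H_m$ reduces $\Delta$ and $J$, and on $\mathcal H_m$*
$$\Delta^{it}=U(\Lambda(-2\pi t))\ \ \text{(BW)},\qquad \tau U(r)H=H'\ \ \text{(duality)},\qquad JU(g)J=U(jgj)\ \ \text{(PCT)}.$$

For irreducible $U$, the PCT relation fixes $J$ up to a phase. Every regular net is therefore the net of Brunetti, Guido and Longo [BGL].

It is proved in [LMR], for all $d\ge3$, that a net with BW and cyclic double cone subspaces contains no infinite spin representation. Applying this on $\mathcal H_0$ gives:

**Corollary.** *If the double cone subspaces of a net are cyclic and $U|_{\mathcal H_0}$ is a finite sum of irreducible representations, then none of them has infinite spin.*

### Fields

Let $dS=\{e\in\mathbb R^d:e^2=-1\}$, and let $V$ be a finite-dimensional real representation of $L$. The group $L$ acts on $C_c^\infty(dS,V)$ by $(gh)(e)=V(g)h(g^{-1}e)$, and translations act trivially.

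A **string field** is a separately continuous real-bilinear map
$$\psi:\mathcal S(\mathbb R^d,\mathbb R)\times C_c^\infty(dS,V)\to\mathcal H$$
with total range and the following two properties.

- *Covariance:* $U(g)\psi(f,h)=\psi(gf,gh)$ for $g\in G$.
- *Locality:* the distribution $\operatorname{Im}\langle\tau\psi(f_2,h_2),\psi(f_1,h_1)\rangle$ vanishes on the interior of the set of $(x_1,e_1,x_2,e_2)$ for which the strings $x_i+[0,\infty)e_i$ are spacelike separated.

These are the axioms of [MSY] for the hermitian free field $\varphi=a^*(\psi)+a(\psi)$, with anticommutators for fermions. Non-hermitian fields are included by doubling $V$. As in [MSY], the statements below pass to Fock space by second quantization.

Let $H_\psi$ be the closed real span of the $\psi(f,h)$ with $f$ and $h$ compactly supported in $W$. It is a net.

**Massless representations.** Let $\kappa\ge0$. Let $M=\mathrm{Spin}(d-2)$ if $\kappa=0$, and let $M$ be the stabilizer of $\varepsilon_1$ in $\mathrm{Spin}(d-2)$ if $\kappa>0$. Let $\sigma$ be a unitary representation of $M$ on a space $E$ with $0<\dim E<\infty$. On $Q=M\,\bar n(\mathbb R^{d-2})$ put
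$$\rho(q_0\bar n(b))=e^{i\kappa b_1}\sigma(q_0),\qquad q_0\in M.$$
The representation $U_{\kappa,\sigma}$ acts on functions $\chi:L\to E$ with $\chi(gq)=\rho(q)^{-1}\chi(g)$, square integrable on $L/Q$, by
$$(U(a,g')\chi)(g)=e^{ia\cdot g\bar\ell}\chi(g'^{-1}g).$$
Irreducible $\sigma$ give all massless irreducible representations (for $d=3$, allow both orientations of $\varepsilon_1$). Infinite spin means $\kappa>0$.

By Lemma 6 below, every string field for $U_{\kappa,\sigma}$ has the form
$$\psi(f,h)(g)=\hat f(g\bar\ell)\,u(g^{-1}h),\qquad \hat f(p)=\int f(x)e^{ip\cdot x}dx. \tag{1}$$
Here the *intertwiner* $u$ is an $E$-valued distribution with $u(qh)=\rho(q)u(h)$ for $q\in Q$.

**The fields $\psi_F$.** Write $e=\omega\ell+e_-\bar\ell+e_\perp$, so that $\omega=e\cdot\bar\ell$. Put $\langle\omega\rangle=(1+|\omega|^2)/\operatorname{Im}\omega$. Let $\mathcal F$ be the space of holomorphic maps
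$$F:\{\operatorname{Im}\omega>0\}\to\operatorname{Hom}_M(V_{\mathbb C},E)\quad\text{with}\quad\|F(\omega)\|\le C\langle\omega\rangle^\nu\ \text{ for some } C,\nu.$$
Equivalently, $F(\omega)=\int e^{it\omega}w(t)\,dt$ for a tempered distribution $w$ supported in $[0,\infty)$ [RS, Thm. IX.16].

On the tuboid $\mathcal T=\{e\in\mathbb C^d:e^2=-1,\ \operatorname{Im}e\in V_+\}$ define
$$u_F(e)=\exp\Big(-i\kappa\frac{1-e_1}{\omega}\Big)\,F(\omega)\,V\big(\bar n(-e_\perp/\omega)\big). \tag{2}$$
Let $\psi_F$ be given by (1), with $u$ the boundary value of $u_F$ on $dS$.

Call $F$ **generating** if the ranges of the $F(\omega)$ span $E$. Put $\beta=V(\Lambda(i\pi))$, defined by analytic continuation. For an antiunitary involution $\Theta$ of $E$ commuting with $\sigma$, put
$$F^c(\omega)v=\Theta F(-\bar\omega)\beta\bar v .$$
Since $\bar\beta=\beta^{-1}$, this is an antilinear involution of $\mathcal F$. Call $F$ **real** if $F^c=F$ for some such $\Theta$.

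**Theorem B.** *Let $d\ge3$. In parts 1–3, let $U=U_{\kappa,\sigma}$.*

**1.** *For a string field $\psi$ the following are equivalent.*

- *(a) The vectors $u(h)$ with $\operatorname{supp}h\subset\{\omega\ne0\}$ span $E$.*
- *(b) $H_\psi$ is cyclic.*
- *(c) $H_\psi$ is standard and satisfies BW.*
- *(d) $\psi=\psi_F$ for a real generating $F\in\mathcal F$.*

*In this case $F$ is unique and PCT holds. Moreover, the $\psi(f,h)$ with $f,h$ supported in any given nonempty open sets are total (Reeh–Schlieder property).*

**2.** *If $\kappa>0$, every real generating $F\in\mathcal F$ defines a string field $\psi_F$. If $\kappa=0$, this holds exactly when all $\psi_F(f,h)$ are square integrable. That is always so after multiplying $F$ by a high power of $i\omega$.*

**3.** *If $\sigma$ is irreducible and (a) fails, then $\psi$ is ultralocal: $\langle\psi(f_2,h_2),\psi(f_1,h_1)\rangle=0$ for all $f_1,f_2$ whenever $\operatorname{supp}h_1\subset W$ and $\operatorname{supp}h_2\subset-W$. Such fields exist for every $\kappa>0$, with $\sigma$ and $V$ trivial.*

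**4.** *If $U$ is a finite sum of irreducible representations of mass $m>0$, every string field satisfies (c).*

For example, take $\kappa>0$, $E=\mathbb C$ and $V=\mathbb R$, the infinite spin case of [MSY]. Up to a phase of the one-particle space, the hermitian fields that are not ultralocal are exactly
$$\varphi(x,e)=\int w(t)\,\varphi_1(x+te,e)\,dt .$$
Here $w\ne0$ is any real tempered distribution supported in $[0,\infty)$, and $\varphi_1$ is the Köhler–Rehren field, for which $F=1$.

**Corollary.** *A field satisfying (a)–(d) with index $V$ exists if and only if $\sigma$ commutes with an antiunitary involution and every irreducible constituent of $\sigma$ occurs in $V_{\mathbb C}|_M$.*

*Proof.* Necessity follows from (d). For sufficiency, choose a basis $T_0,\dots,T_k$ of $\operatorname{Hom}_M(V_{\mathbb C},E)$ with $T_a^c=T_a$. Take $F=\sum_a(i\omega)^{\nu+a}T_a$ with $\nu$ large. ∎

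## 3. Proof of Theorem A

We use the following standard facts; see [L], [BGL] and [Mo, §2.1].

- **(F1)** Standard subspaces correspond bijectively to pairs $(\Delta,J)$ with $J\Delta J=\Delta^{-1}$, through $H=\ker(1-J\Delta^{1/2})$. The pair of $H'$ is $(\Delta^{-1},J)$. A unitary mapping $H$ onto $H$ commutes with $\Delta$ and $J$.
- **(F2)** A closed, cyclic, $\Delta^{it}$-invariant real subspace of $H$ equals $H$.
- **(F3)** (Borchers.) For a cyclic net, $\Delta^{it}U(a)\Delta^{-it}=U(\Lambda(-2\pi t)a)$ and $JU(a)J=U(ja)$ for all translations $a$. Conversely, for a standard subspace $H$ these relations imply $U(a)H\subset H$ for $a\in\overline W$.

In §§3.1–3.3 we assume that $\mathcal H=\mathcal H_m$ and that (i) or (ii) holds.

### 3.1 Light-front operators

Write $p=p_+\bar\ell+p_-\ell+p_\perp$, with $p_+=e^\theta$ and $2p_+p_-=m^2+|p_\perp|^2$. Put
$$\bar p=\bar\ell+\tfrac12m^2\ell,\qquad B_p=n(p_\perp/p_+)\Lambda(-\theta),$$
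so that $B_p\bar p=p$. Then $\mathcal H=L^2(d\theta\,dp_\perp;\mathfrak h)$ and
$$(U(a,g)\chi)(p)=e^{ia\cdot p}D(B_p^{-1}gB_{g^{-1}p})\chi(g^{-1}p), \tag{3}$$
where $D$ is a representation on $\mathfrak h$ of the little group of $\bar p$.

The argument of $D$ in (3) is trivial for $g=\Lambda(t)$ and $g=n(b)$. Hence $U(\Lambda(t))$ is the shift $\theta\mapsto\theta+t$, and $dU(N_i)=-p_+\partial/\partial p_i$.

The little group is generated by $\mathrm{Spin}(d-2)$ and the one-parameter groups of $Y_i=\bar N_i-\frac12m^2N_i$. The operators $K_i=-i\,dD(Y_i)$ are self-adjoint and **bounded**, also for infinite spin.

In case (i), write $\mathfrak h=L^2(\Sigma,\mathbb E)$, where $\mathbb E$ is a $\mathrm{Spin}(d-2)$-equivariant hermitian bundle of finite rank. For $m>0$, $\Sigma$ is a point. For $m=0$, $\Sigma$ is the joint spectrum of the $K_i$, a finite union of spheres of radii $\ge0$. Put
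$$\mathcal Y=\mathbb R^{d-2}\times\Sigma,\qquad y=(p_\perp,k),\qquad \bar y=(-p_\perp,k).$$
The set $\mathbb R\times\mathcal Y$ is open, and of full measure, in a finite union of homogeneous spaces of $L$. The representation $U$ acts on sections of a finite rank bundle over these spaces. Sobolev's lemma therefore gives:

- **(F4)** In case (i), a vector whose weak $L$-derivatives all lie in $\mathcal H$ is a smooth section. Its value at a given point is bounded by the norms of finitely many of these derivatives.

Put $\partial_+=dU(\ell)=ip_+$ and $X_i=i\,\partial/\partial p_i$. The **light-front operators** are $X_i$, $K_i$, and $dD(R)$ for $R\in\mathfrak{so}(d-2)$. They commute with $p_+$.

**Lemma 1.** *For each light-front operator $T$ there is an element $\Xi$ of the real enveloping algebra of $G$ such that $\partial_+T=dU(\Xi)$ on smooth vectors.*

*Proof.* We have $\partial_+X_i=dU(N_i)$. For $Y$ in the Lie algebra of the little group, (3) gives
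$$\big(dU(\operatorname{Ad}(B_p)Y)\chi\big)(p)=dD(Y)\chi(p).$$
This holds pointwise in each irreducible summand, by (F4). Expand $p_+\operatorname{Ad}(B_p)Y=\sum_ac_a(p)\Xi_a$ in a real basis $\Xi_a$ of the Lie algebra of $L$, and put $b=p_\perp/p_+$.

For $Y=R$, the element $\operatorname{Ad}(B_p)R=\operatorname{Ad}(n(b))R$ is affine in $b$. So the $c_a$ are real linear forms, and $\partial_+dD(R)=\sum c_a(iP)\,dU(\Xi_a)$.

For $Y=Y_i$,
$$p_+\operatorname{Ad}(B_p)Y_i=p_+^2\operatorname{Ad}(n(b))\bar N_i-\tfrac12m^2N_i,$$
and $\operatorname{Ad}(n(b))\bar N_i$ has degree at most two in $b$. So the $c_a$ are real even polynomials in $P$, hence real polynomials in $iP$. Finally, $\partial_+K_i=\sum c_a(P)\,dU(\Xi_a)$. ∎

**Lemma 2.** *Let $\mathcal X$ be a closed real subspace with $U(t\ell)\mathcal X\subset\mathcal X$ for $t\ge0$. If $\chi\in\operatorname{dom}\partial_+$ and $\partial_+\chi\in\mathcal X$, then $\chi\in\mathcal X$.*

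*Proof.* For $\gamma>0$, the resolvent $(\gamma-\partial_+)^{-1}=\int_0^\infty e^{-\gamma t}U(t\ell)\,dt$ preserves $\mathcal X$. Since $\ker\partial_+=0$, we have $-(\gamma-\partial_+)^{-1}\partial_+\chi\to\chi$ as $\gamma\downarrow0$. ∎

### 3.2 The modular operator is a multiplication operator

For a net $H$, let $\mathcal D$ be the set of smooth vectors $\chi$ with $U(g)\chi\in H$ for all $g$ in some neighbourhood of $1$. This is a real subspace of $H$. It is invariant under the real enveloping algebra, and under $U(g)$ whenever $gW\subset W$.

Put $\tilde\chi(s,y)=\int e^{-is\theta}\chi(\theta,y)\,d\theta$.

**Lemma 3.** *Let $H$ be a cyclic net in which $\mathcal D$ is dense. Then $Z(t)=\Delta^{it}U(\Lambda(2\pi t))$ is a one-parameter group. It commutes with the translations, the boosts $\Lambda(t)$, $U(\mathrm{Spin}(d-2))$, and every bounded light-front operator.*

*In case (i), $Z(t)$ is multiplication by $A(y)^{it}$, where $A$ is a measurable field of positive definite matrices. For $\phi,\chi\in H$ and almost all $(s,y)$,*
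$$e^{-2\pi s}\langle\tilde\phi(s,y),A(y)\tilde\chi(s,y)\rangle=\langle\tilde\chi(-s,\bar y),\tilde\phi(-s,\bar y)\rangle. \tag{4}$$

*Proof.* The assertions about group elements follow from (F1) and (F3), as in [Mo].

Let $T$ be a bounded light-front operator. Lemmas 1 and 2 give $T\mathcal D\subset H$, so $TH\subset H$. Thus $TS\subset ST$ for $S=J\Delta^{1/2}$. Since $T^*=\pm T$, also $TS^*\subset S^*T$. Hence $T$ commutes with $\Delta$ and $J$. It also commutes with the boosts, and so with $Z(t)$.

In case (i), $Z(t)$ commutes with all shifts in $\theta$ and all functions of $(\theta,y)$. This gives $A$, and shows that $\Delta$ is multiplication by $e^{-2\pi s}A(y)$.

The antiunitary $J$ commutes with the boosts, the transverse translations and the $K_i$. So for a bounded function $\alpha(s,y)$, the operator $J\alpha J$ is multiplication by $\overline{\alpha(-s,\bar y)}$. Since $\Delta^{1/2}=J$ on $H$,
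$$\langle\Delta^{1/2}\phi,\alpha\Delta^{1/2}\chi\rangle=\langle J\alpha J\chi,\phi\rangle .$$
As $\alpha$ is arbitrary, (4) follows. ∎

### 3.3 Rigidity

**Proposition 4.** *Let $H$ be a cyclic net in which $\mathcal D$ is dense. In case (i), assume also:*

**(Sp)** *at every point of $\mathbb R\times\mathcal Y$, the values of the elements of $\mathcal D$ span the fibre over $\mathbb C$.*

*Then $H$ satisfies BW and duality.*

*Proof.* Steps 1–3 treat case (i), and Step 4 treats case (ii). In both cases they show that $Z(t)$ commutes with $U(r)$.

*Step 1: integrating out $\theta$.* If $\chi\in\partial_+\mathcal D$, then $e^{|\theta|}\chi\in L^2$. So $\tilde\chi(s,y)$ is continuous in $s$ for almost all $y$. Put $I\chi(y)=\int\chi(\theta,y)\,d\theta$. Setting $s=0$ in (4), we get for $\phi,\chi\in\partial_+\mathcal D$
$$\Omega(\phi,\chi)(y):=\langle I\phi(y),A(y)I\chi(y)\rangle-\langle I\chi(\bar y),I\phi(\bar y)\rangle=0\quad\text{a.e.} \tag{5}$$

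Let $\mathcal D_*=\partial_+^{d+1}\mathcal D$. By Lemma 1, a product of at most $d$ light-front operators maps $\mathcal D_*$ into $\partial_+\mathcal D$. The operators $X_i$ and $dD(R)$ differentiate in all directions of $\mathcal Y$, and $\dim\mathcal Y\le2d-5$. By Sobolev's lemma, for $\chi\in\mathcal D_*$ the map
$$y\mapsto\chi(\cdot,y)\in L^2(e^{2|\theta|}d\theta)$$
is $C^1$. Hence $I\chi$ is $C^1$, and $I$ commutes with these derivatives.

*Step 2: for every $y$, the vectors $I\chi(y)$ with $\chi\in\mathcal D_*$ span the fibre.* Let $v$ be orthogonal to all of them. Since $U(t\ell)\mathcal D_*\subset\mathcal D_*$ for $t\ge0$,
$$\int e^{ite^\theta}\langle v,\chi(\theta,y)\rangle\,d\theta=0\qquad(t\ge0).$$
The left side is continuous on the closed upper half-plane and holomorphic inside, so it vanishes for all real $t$. Hence $\langle v,\chi(\theta,y)\rangle=0$ for all $\theta$. By (Sp), $v=0$.

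*Step 3: $A$ is invariant.* By Step 2, near each point there is a $C^1$ frame of the form $I\chi_1,\dots,I\chi_n$. Solving (5) in this frame shows that $A$ agrees almost everywhere with a $C^1$ field.

Now differentiate (5) for $\phi,\chi\in\mathcal D_*$. We have $\partial/\partial p_i=-iX_i$, and $y\mapsto\bar y$ reverses $p_i$. Therefore
$$\frac{\partial}{\partial p_i}\Omega(\phi,\chi)=i\Omega(X_i\phi,\chi)-i\Omega(\phi,X_i\chi)+\Big\langle I\phi,\frac{\partial A}{\partial p_i}I\chi\Big\rangle .$$
Rotations of $k$ commute with $y\mapsto\bar y$. So the derivative of $\Omega(\phi,\chi)$ along $R$ is
$$\Omega(dD(R)\phi,\chi)+\Omega(\phi,dD(R)\chi)+\langle I\phi,[dD(R),A]\,I\chi\rangle .$$
All the $\Omega$-terms vanish by (5). Step 2 now gives $\partial A/\partial p_i=0$ and $[dD(R),A]=0$.

Thus $Z(t)$ acts on $\mathfrak h$ alone. It commutes with $D(\exp R)$, with $D(-1)$ and with the $K_i$, and hence with $D$. By (3), it commutes with all of $U$.

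*Step 4: case (ii).* Here $dD(R)$ is bounded. By Lemma 3, $Z(t)$ is multiplication by operators $z_t(p_\perp)$ in the commutant of $D$. It commutes with both $U(\mathrm{Spin}(d-2))$ and $D(\mathrm{Spin}(d-2))$, hence with rotations of $p_\perp$. As $d\ge4$, $z_t$ depends only on $|p_\perp|$. Since $r$ preserves $|p_\perp|$, (3) shows that $Z(t)$ commutes with $U(r)$.

*Step 5: conclusion.* This step is Morinelli's argument [Mo]. The operator $Z(t)$ preserves $H$ and commutes with $\tau U(r)$, so it preserves $\tau U(r)H$. The boosts preserve this space too, and therefore so does $\Delta^{it}$. By (F2), $\tau U(r)H=H'$. Comparing the modular groups of the two sides gives
$$Z(t)U(\Lambda(2\pi t))=Z(-t)U(\Lambda(2\pi t)).$$
Hence $Z(t)=1$ for all $t$. ∎

### 3.4 End of the proof

By (F3), the projection onto $\mathcal H_m$ commutes with $\Delta$ and $J$. It therefore maps $H$ onto a regular net in $\mathcal H_m$, with the restricted modular data. So we may assume $\mathcal H=\mathcal H_m$.

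Smear the vectors of $\bigcap_{g\in\mathcal N}U(g)H$ with real test functions on $G$ supported near $1$. This gives a cyclic real subspace $\mathcal K$ and a neighbourhood $\mathcal N_1$ of $1$ such that
$$U(\mathcal N_1)\mathcal K\subset\mathcal D. \tag{6}$$

*Condition (Sp) holds in case (i).* Suppose that $\lambda(\chi)=\langle v,\chi(\theta,y)\rangle$ vanishes on $\mathcal D$. For $\alpha\in C_c^\infty(L\cap\mathcal N_1)$, the functional $\lambda\circ U(\alpha)$ is bounded by (F4), and it vanishes on $\mathcal K$ by (6). So it is zero. Letting $\alpha\to\delta$ shows that $\lambda$ vanishes on all smooth vectors. Hence $v=0$.

*BW and duality.* Proposition 4 applies to the cyclic net $H_0=\overline{\mathcal D}$, which has the same space $\mathcal D$. Duality for $H_0$ gives
$$H\subset(\tau U(r)H)'\subset(\tau U(r)H_0)'=H_0 .$$
So $H=H_0$.

*PCT.* That BW implies PCT is due to Guido and Longo [GL]; here is a short proof. Let $B$ be the skew-adjoint closure of $dU(N_i)$ or $dU(\bar N_i)$. For $\chi\in\mathcal D$ and smooth $\phi$,
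$$\langle\phi,U(\Lambda(t))B\chi\rangle=-e^{\pm t}\langle B\phi,U(\Lambda(t))\chi\rangle .$$
Both $\chi$ and $B\chi$ lie in $H$. Continuing to $t=i\pi$ gives $\langle\phi,JB\chi\rangle=\langle B\phi,J\chi\rangle$. So the skew-adjoint operator $B'=-JBJ$ agrees with $B$ on $\mathcal D$.

For $\chi\in\mathcal K$, (6) shows that $e^{-tB'}e^{tB}\chi$ has derivative zero on an interval around $0$ that does not depend on $\chi$. Since $\mathcal K$ is cyclic, $B'=B$. This is PCT for the null rotations. These generate $G$ together with the translations, the boosts and $\mathrm{Spin}(d-2)$, for which PCT follows from (F1) and (F3). ∎

## 4. The fields $\psi_F$

We use the standard theory of boundary values; see [BM, Thm. A.2] and the proof of [MSY, Lemma A.2].

- **(F5)** Let $v$ be holomorphic on $\mathcal T$, and write $e=e'+ie''$. Suppose $\|v(e)\|\le C|e''|^{-\nu}$ on each set where $e'$ is bounded and $e''$ lies in a closed subcone of $V_+\cup\{0\}$. Then $v$ has a distributional boundary value on $dS$, independent of the approach within such cones. For $h$ supported in $W$, the function $t\mapsto\int v(\Lambda(t)e)h(e)\,de$ extends to the strip, with value $v(h\circ j)$ at $i\pi$. These quantities are bounded by a constant times $C\|h\|_{C^{\nu+1}}$, locally uniformly in the strip.

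Formula (2) satisfies $u_F(qe)V(q)=\rho(q)u_F(e)$ for $q\in Q$, because $\bar n(b)$ fixes $\omega$ and sends $e_\perp$ to $e_\perp+\omega b$.

Every coset in $L/Q$ has a representative $g=g_0\Lambda(-\log\lambda)$ with $g_0\in\mathrm{Spin}(d-1)$ and $\lambda>0$. The invariant measure is $\lambda^{d-3}d\lambda\,dg_0$. Put $p=g\bar\ell$ and $\xi=g\varepsilon_1$. The exponential factor in $u_F(g^{-1}e)$ is then $e^{i\kappa\Phi}$, where
$$\Phi=-\frac{1+e\cdot\xi}{e\cdot p}.$$

We sharpen the computation in [R, Prop. 2.1]. On $\mathcal T$ we have $e'\cdot e''=0$ and $e'^2=e''^2-1\le0$. Write $e\cdot p=a+ib$, so that $b>0$, and put $w=be'-ae''$. Both $w$ and $\xi$ lie in $p^\perp$, where the metric is negative semidefinite. Hence
$$(w\cdot\xi)^2\le-w^2=b^2-(a^2+b^2)e''^2,$$
and therefore
$$\operatorname{Im}\Phi=\frac{b+w\cdot\xi}{a^2+b^2}\ \ge\ \frac{e''^2}{2b}.$$

On the sets in (F5) we have $|e\cdot p|\le C\lambda$, $\ c\lambda|e''|\le b\le C\lambda|e''|$ and $e''^2\ge c|e''|^2$. Also $V\circ\bar n$ is polynomial. It follows that
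$$\|u_F(g^{-1}e)V(g^{-1})\|\le C(\lambda+\lambda^{-1})^\nu\,|e''|^{-\nu}\,e^{-c\kappa|e''|/\lambda}. \tag{7}$$
By (F5), $\psi_F(f,h)$ is a well-defined continuous function on $L$.

If $\kappa>0$, the last factor in (7) is at most $C(\lambda/|e''|)^\nu$, which removes the singularity at $\lambda=0$. If $\kappa=0$, multiplying $F$ by $(i\omega)^\nu$ has the same effect. In both cases $\psi_F(f,h)\in\mathcal H$. Whenever all $\psi_F(f,h)$ lie in $\mathcal H$, the map $\psi_F$ is covariant, and it is separately continuous by the closed graph theorem.

Define $\Delta_0^{it}=U(\Lambda(-2\pi t))$ and $(J_\Theta\chi)(g)=\Theta\chi(jgj)$. Then $J_\Theta$ is an antiunitary involution satisfying PCT.

**Lemma 5.** *Let $h$ be supported in $W$. Let $f=(\ell\cdot\partial)^\nu f_0$, with $f_0\in C_c^\infty(W,\mathbb R)$ and $\nu$ as in (7). Then*
$$J_\Theta\Delta_0^{1/2}\psi_F(f,h)=\psi_{F^c}(f,h).$$

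*Proof.* We have
$$(U(\Lambda(t))\psi_F(f,h))(g)=\hat f(\Lambda(-t)p)\,u_F(g^{-1}\Lambda(t)h). \tag{8}$$
The first factor is entire in $t$. For $z$ in the strip and $x\in W$, we have $\operatorname{Im}\Lambda(z)x\in\overline{V_+}$. So this factor is $O(\lambda^\nu(1+\lambda)^{-k})$ for every $k$, locally uniformly in $z$. By (F5) and (7), the second factor extends to the strip and is $O((\lambda+\lambda^{-1})^\nu)$.

By dominated convergence, (8) extends to the strip as an $\mathcal H$-valued function. Hence $\psi_F(f,h)\in\operatorname{dom}\Delta_0^{1/2}$, and
$$\Delta_0^{1/2}\psi_F(f,h)(g)=\hat f(jp)\,u_F\big(g^{-1}(\beta h\circ j)\big).$$
Now $jgj\bar\ell=-jp$ and $V(jgj)\beta=\beta V(g)$. Applying $J_\Theta$ therefore gives a function of the form (1), with intertwiner $h\mapsto\Theta u_F(\beta h\circ j)$.

On real vectors $v\in V$, this intertwiner is the boundary value of $e\mapsto\Theta u_F(j\bar e)\beta v$. The map $e\mapsto j\bar e$ sends $(\omega,e_\perp)$ to $(-\bar\omega,\bar e_\perp)$. Since $V(\bar n(b))\beta=\beta V(\bar n(-b))$, the function equals $u_{F^c}(e)v$. ∎

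## 5. Proof of Theorem B

### 5.1 Preliminaries

The next two lemmas use only covariance and continuity. They also hold in the setting of part 4, with $\bar p$ in place of $\bar\ell$, $Q$ the little group, and $(\rho,E)=(D,\mathfrak h)$.

**Lemma 6.** *Every string field has the form (1).*

*Proof.* The vectors $\psi(f,h)$ are smooth. By (F4), $\psi(f,h)(1)$ is continuous in $f$ and in $h$. Translating $f$ by $a$ multiplies it by $e^{ia\cdot\bar\ell}$. So it equals $\hat f(\bar\ell)u(h)$ for a distribution $u$. Covariance gives (1) and the equivariance of $u$. ∎

The values of $u$ span a $Q$-invariant subspace of $E$. Since the range of $\psi$ is total, this subspace is $E$.

**Lemma 7.** *Let $O\subset\mathbb R^d$ and $\mathcal U\subset dS$ be nonempty and open. Suppose that, for almost all $g$, the $u(h)$ with $\operatorname{supp}h\subset g^{-1}\mathcal U$ span $E$. Then the $\psi(f,h)$ with supports in $O$ and $\mathcal U$ are total.*

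*The hypothesis holds for every $\mathcal U$ if $u=u_F$ with $F$ generating.*

*Proof.* Let $\mathcal X$ be the closed complex span of these vectors. By positivity of the energy and the usual Reeh–Schlieder argument, $\mathcal X$ does not depend on $O$. So it is translation invariant.

The span of the generators is invariant under the enveloping algebra. Lemmas 1 and 2 therefore give $K_i\mathcal X\subset\mathcal X$. Hence $\mathcal X$ is invariant under multiplication by all bounded functions of $(\theta,y)$. If $\chi\perp\mathcal X$, it follows that $\chi(g)\perp\psi(f,h)(g)$ almost everywhere, simultaneously for a countable dense set of $(f,h)$. So $\chi=0$.

For the last claim, note that every nonempty open set meets $\{\omega\neq0\}$. There $u_F$ is $F(\omega+i0)$ multiplied by invertible smooth factors, as in (2). If $v\in E$ is orthogonal to $u_F$ on an open set, then $v^*F$ has zero boundary values on an interval. Thus $v^*F=0$, and $v=0$. ∎

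We have $W\cap dS=\{\omega>0,\ |e_\perp|<1\}$, and on this set $e_-=(|e_\perp|^2-1)/2\omega<0$. Also
$$e\cdot p=\omega p_++e_-p_--\textstyle\sum_ie_ip_i. \tag{9}$$
So on $W\cap dS$ the function $e\cdot p$ takes all positive values if $p_+>0$, and all real values if $p_+p_->0$.

Let $E_g$ be the span of the $u(h)$ with $\operatorname{supp}h\subset g^{-1}W$. The generators of $H_\psi$ lie in $\mathcal D$. Hence $\mathcal D$ is dense in $H_\psi$, and (Sp) holds if $E_g=E$ whenever $p_+>0$.

**Proof of part 4.** The space $E_g$ is invariant under the Lie algebra of $Q$, hence under the connected group $Q$. This group acts transitively on each level set of $e\cdot\bar p$, and by (9) every level set meets $g^{-1}W$. A partition of unity gives $E_g=E$. Now apply Lemma 7 and Proposition 4. ∎

### 5.2 Part 1: (a) ⇒ (b) ⇒ (c)

Let $E_\pm$ be the span of the $u(h)$ with $\operatorname{supp}h\subset\{\pm\omega>0\}$. These spaces are $Q$-invariant.

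The $\bar n(b)$ act on $E$ by scalars, and they act transitively on each nonzero level set of $\omega$. So (9) and a partition of unity give
$$E_g\supset E_+\ \text{ if }p_+>0,\qquad E_g\supset E_++E_-\ \text{ if }p_\perp\ne0. \tag{10}$$
With Lemma 7, this proves (a) ⇒ (b).

Assume (b). Let $\Pi$ be the projection of $E$ onto $E_+^\perp$, acting pointwise on $\mathcal H$. It is independent of $\theta$. Let $\chi$ be a generator of $H_\psi$. By (9), $\Pi\chi(\theta,y)=0$ for large $\theta$.

On the other hand, (4) gives $\int e^{-2\pi s}\|\tilde\chi(s,y)\|^2ds<\infty$ for almost all $y$. So $\Pi\chi(\cdot,y)$ is the $L^2$ boundary value of a function holomorphic in a strip. It must therefore vanish.

Thus $\Pi H_\psi=0$, and cyclicity gives $E_+=E$. Now (10) gives (Sp), and Proposition 4 gives (c).

### 5.3 Part 1: (c) ⇒ (d)

*Step 1: pointwise continuation.* Let $f,h$ be supported in $W$, and put $\chi=\psi(f,h)$. For $z$ in the strip, BW gives $\|U(\Lambda(z))\phi\|\le\|\phi\|$ for all $\phi\in H_\psi$.

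For $\Xi$ in the real enveloping algebra of $L$, the weak $\Xi$-derivative of $U(\Lambda(z))\chi$ is
$$U(\Lambda(z))\,dU\big(\operatorname{Ad}(\Lambda(-z))\Xi\big)\chi .$$
Here $\operatorname{Ad}(\Lambda(-z))\Xi$ is a finite sum $\sum_k e^{kz}\Xi_k$ with $\Xi_k$ real, and $dU(\Xi_k)\chi\in H_\psi$. So by (F4), for every $g$ the function
$$t\mapsto\hat f(\Lambda(-t)p)\,u(g^{-1}\Lambda(t)h) \tag{11}$$
extends to the strip. The extension is bounded by $C_ge^{\nu|\operatorname{Re}z|}\|f\|_{C^\nu}\|h\|_{C^\nu}$, for supports in fixed bounded sets.

Take $g=1$. Choose $f_0\ge0$ of integral $1$, compactly supported in $W\cap\{x\cdot\bar\ell\le\frac12\}$. Put $f_s(x)=s^df_0(sx)$ for $s\ge1$. If $|e^z|\le s$, then
$$|\hat f_s(e^z\bar\ell)-1|\le e^{1/2}-1<\tfrac23 .$$
Divide (11) by this factor. The quotients for different $s$ agree, so we may take $s=\max(1,|e^z|)$. Thus $t\mapsto u(\Lambda(t)h)$ extends to the strip, with the bound $Ce^{\nu|\operatorname{Re}z|}\|h\|_{C^\nu}$.

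*Step 2: a holomorphic kernel.* On $W\cap dS$ use the coordinates $\eta=\log\omega$ and $e_\perp$. Boosts translate $\eta$. Regard $u$ as a $\operatorname{Hom}(V_{\mathbb C},E)$-valued distribution. For a test function $b$ on the open unit ball, put $u_b(\eta)=\int u\,b\,de_\perp$.

The matrix $V(\Lambda(z))$ is a polynomial in $e^{\pm z/2}$. So by Step 1, for $a\in C_c^\infty(-1,1)$ the convolution $a*u_b$ extends to the strip, with the bound
$$Ce^{\nu|\operatorname{Re}z|}\|a\|_{C^\nu}\|b\|_{C^\nu}.$$
By approximation, the same holds for $a\in C_c^\nu(-1,1)$.

Cutting off $\eta_+^{\nu+1}/(\nu+1)!$ gives $a_1,a_2\in C_c^\nu(-1,1)$ with $\delta=a_1^{(\nu+2)}+a_2$. Hence
$$u_b=(a_1*u_b)^{(\nu+2)}+a_2*u_b .$$
Apply Cauchy's estimates, and return to the variable $\omega=e^z$. Both $e^{|\operatorname{Re}z|}$ and $1/\sin\operatorname{Im}z$ are at most $\langle\omega\rangle$. So on $W\cap dS$, $u$ is the boundary value of a holomorphic family $v(\omega,\cdot)$ of distributions on the ball, with
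$$\Big\|\int v(\omega,e_\perp)b(e_\perp)\,de_\perp\Big\|\le C\langle\omega\rangle^\nu\|b\|_{C^\nu}. \tag{12}$$
Here $C$ and $\nu$ may depend on a compact set containing $\operatorname{supp}b$.

*Step 3: the function $F$.* Equivariance under $\bar n(b)$ reads
$$\omega\,\partial_{e_i}u+u\,dV(\bar N_i)=i\kappa\delta_{i1}u .$$
By uniqueness of continuation, $v$ satisfies the same equations. They say that
$$F(\omega):=e^{i\kappa(1-e_1)/\omega}\,v(\omega,e_\perp)\,V(\bar n(e_\perp/\omega))$$
is independent of $e_\perp$. The function $F$ is holomorphic, and it inherits $M$-equivariance from $u$.

Fix $\gamma>0$. Integrate the last formula against a test function of integral $1$ supported in $\{1-e_1<\gamma\}$. Since $\langle-1/\zeta\rangle=\langle\zeta\rangle$, (12) gives
$$\|F(-1/\zeta)\|\le C_\gamma\langle\zeta\rangle^{\nu_\gamma}e^{\kappa\gamma\operatorname{Im}\zeta}.$$
So $F(-1/\zeta)$ is the Fourier–Laplace transform of a tempered distribution supported in $[-\kappa\gamma,\infty)$. That distribution is unique and $\gamma$ is arbitrary, so it is supported in $[0,\infty)$. Hence $\|F(-1/\zeta)\|\le C\langle\zeta\rangle^\nu$, which means $F\in\mathcal F$.

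*Step 4: $u=u_F$ everywhere.* The difference $u-u_F$ vanishes on $W\cap dS$. By equivariance, it vanishes on $\{\omega>0\}$.

Let $p_+>0$, and let $f,h$ be supported in $W$ with $\hat f(p)\ne0$. By Step 1 and (F5), the function (11) with $u-u_F$ in place of $u$ extends to the strip. By (9) it vanishes for large $t$, so it vanishes at $t=0$. Thus $u=u_F$ on $g^{-1}W\cap dS$ for a dense set of $g$. These open sets cover $dS$.

*Step 5: conclusion.* The function $F$ is unique by (2). It is generating because the values of $u$ span $E$. Lemma 7 now gives the Reeh–Schlieder property. So $H_\psi$ is regular, and Theorem A gives PCT.

The map $\chi\mapsto\overline{\chi(j\,\cdot\,j)}$ is an antiunitary onto the space of $U_{\kappa,\bar\sigma}$ that also implements $g\mapsto jgj$. Hence $J$ differs from it by a unitary intertwiner of $U_{\kappa,\bar\sigma}$ and $U_{\kappa,\sigma}$. By Mackey's theory, such an intertwiner comes from one of $\bar\sigma$ and $\sigma$. So $J=J_\Theta$ for an antiunitary involution $\Theta$ commuting with $\sigma$.

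Since $J\Delta^{1/2}$ fixes $H_\psi$, Lemma 5 gives $\psi_F(f,h)=\psi_{F^c}(f,h)$ for the $f,h$ of that lemma. Evaluating at $g=1$ gives $F=F^c$. This proves (d).

Finally, (d) ⇒ (a) was shown in the proof of Lemma 7. ∎

### 5.4 Part 2

By §4 and Lemma 7, it remains only to prove locality.

Let $H_\Theta=\ker(1-J_\Theta\Delta_0^{1/2})$. By Lemma 5, $\partial_+^\nu\psi_F(f_0,h)\in H_\Theta$ whenever $f_0$ and $h$ are supported in $W$. By (F3) and Lemma 2, $\psi_F(f_0,h)\in H_\Theta$.

The space $\tau U(r)H_\Theta$ has modular operator $\Delta_0^{-1}$ and modular conjugation $\tau^2U(r^2)J_\Theta=J_\Theta$. So it equals $H_\Theta'$. By covariance, locality holds near every configuration that some element of $G$ moves to one with $x_1,e_1\in W$ and $x_2,e_2\in-W$.

It remains to see that every configuration in the locality axiom is of this kind. Choose small open balls $O_i\ni x_i$ and $B_i\ni e_i$ such that the open convex sets $C_i=O_i+[0,\infty)B_i$ are spacelike separated. Then $C_1-C_2$ misses $\pm V_+$. By the Hahn–Banach theorem there are $a,b\in\overline{V_+}$ with
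$$a\cdot(C_1-C_2)<0<b\cdot(C_1-C_2).$$
The vectors $a,b$ span a timelike plane. Its future null rays are spanned by $\ell_1=a-\gamma_1b$ and $\ell_2=b-\gamma_2a$ with $\gamma_i\ge0$. These vectors satisfy the same inequalities as $a$ and $b$.

So for suitable constants $c_i$, the wedge $\{\ell_1\cdot x<c_1,\ \ell_2\cdot x>c_2\}$ contains $C_1$, and the opposite wedge contains $C_2$. Since the $B_i$ are open, the $e_i$ lie in the corresponding open wedges with edge through the origin. ∎

### 5.5 Part 3

If $\sigma$ is irreducible and (a) fails, then $E_++E_-=0$. So $u$ is supported in $\{\omega=0\}$.

Let $\chi_1=\psi(f_1,h_1)$ have supports in $W$, and let $\chi_2=\psi(f_2,h_2)$ have supports in $-W$. Put
$$\mu(\theta,p_\perp)=\langle\tau\chi_2(p),\chi_1(p)\rangle_{\mathfrak h}.$$
By (9), $\mu$ has compact support in $\theta$ for each $p_\perp\ne0$.

By locality, $\langle\tau\chi_2,U(t\ell+a_\perp)\chi_1\rangle$ is real for all $t\ge0$ and all transverse $a_\perp$. Hence, for almost all $p_\perp$,
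$$\int e^{ite^\theta}\mu(\theta,p_\perp)\,d\theta=\int e^{-ite^\theta}\,\overline{\mu(\theta,-p_\perp)}\,d\theta\qquad(t\ge0).$$
Both sides are entire in $t$, so they agree for all real $t$. The left side has only positive frequencies and the right side only negative ones. Hence $\mu=0$. This gives $\langle\chi_2,U(a)\chi_1\rangle=0$ for all $a$, and ultralocality follows.

For existence, let $\kappa>0$, $E=\mathbb C$ and $V=\mathbb R$. Put
$$u(h)=\int h(\varepsilon_1+s\bar\ell)\,e^{i\kappa s}\,ds .$$
Singular solutions of this type go back to Wigner [W]. They are set aside in [R] as inadmissible intertwiners.

This $u$ is equivariant, because $\bar n(b)$ shifts $s$ by $b_1$. We have
$$u(g^{-1}h)=\int h(\xi+sp)\,e^{i\kappa s}ds,$$
and one integration by parts shows that this is bounded in $g$. So (1) defines a nonzero, continuous, covariant map. Its range is total by irreducibility.

No null line meets two spacelike separated sets. So $u(g^{-1}h_1)\,u(g^{-1}h_2)=0$ for all $g$ when $h_1,h_2$ are supported in opposite wedges. By the geometric argument in §5.4, $\psi$ is local. ∎

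## 6. Sharpness and scope

Part 3 of Theorem B shows that the BW hypothesis cannot simply be deleted from [MSY, Thm. 3.3(iii)]. Part 1 shows that cyclicity, which is needed even to state BW, is enough.

Some multiplicity assumption is needed in Theorem A, by the counterexamples in [LMR] and [Mo].

Regularity is needed too, even for irreducible $U$. Take $\kappa>0$ and $\sigma$ trivial, and put
$$\alpha(g)=(p\cdot\ell)(\xi\cdot\bar\ell)-(p\cdot\bar\ell)(\xi\cdot\ell),\qquad p=g\bar\ell,\quad \xi=g\varepsilon_1 .$$
This is a nonzero real function on $L/Q$. It is invariant under the boosts and $\mathrm{Spin}(d-2)$, and it is odd under $g\mapsto rg$ and $g\mapsto jgj$. By (F1) and (F3), the pair $\Delta^{it}=\Delta_0^{it}e^{it\alpha}$, $J=J_\Theta$ defines a cyclic net with $U(r)H=H'$. This net violates BW.

The modularity condition used in [Mo] and [DM] forces BW for all cyclic nets. The example shows that it fails for these infinite spin representations, so Theorem A cannot be obtained by that method.

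I have not treated infinite spin with infinite multiplicity, or anyons, and I have not listed the ultralocal fields individually.
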